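\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\newtheorem{algorithm}{{\itshape Algorithm}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Prob}{pr}
\newcommand{\FDR}{\mathrm{FDR}}

\title{Non-Restarting CUSUM Charts and the False Discovery Rate for the Current State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gandy and Lau showed that the Benjamini--Hochberg procedure, applied to non-restarting cumulative sum (CUSUM) charts, controls the false discovery rate (FDR) if a signal counts as false only when the stream has been in control since its chart was last at zero. They left open the natural definition, under which every signal for a stream that is currently in control is false. We treat this definition for streams that suffer unknown upward changes at arbitrary times and recover with probability at most $\alpha$ per step. We prove a sharp inequality for a single chart and deduce an FDR bound for any number of streams. For in-control distributions with increasing hazard rate we find the exact worst-case FDR for many streams. For a loglikelihood chart with a high upper boundary $h$ and nominal level $q$, the worst case is asymptotically $1-(1-q)\exp(-\alpha h/C)$, where $C$ is the Chernoff information. We also give corrected $p$-values that restore control at level $q$, and a lower bound showing that a correction of this size is needed.
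\end{abstract}

\section{Introduction}\label{sec:intro}
The cumulative sum (CUSUM) chart of \cite{page} adds up scores $Z_1,Z_2,\dots$ that tend to be negative while a process is in control and positive otherwise. For processes that cannot be stopped and reset, such as the treatment of patients in a hospital, \cite{gandy} proposed the version
\begin{equation*}
  S_t=\min\{\max(S_{t-1}+Z_t,0),h\},\quad S_0=0,
\end{equation*}
which is never restarted and is held below an upper boundary $h$. With many streams, they convert each chart to a $p$-value and apply the procedure of \cite{bh} at each time.

Their Theorem 1 states that these $p$-values are valid given that the stream has been in control since its chart last visited $0$. The false discovery rate (FDR) is therefore controlled for this null hypothesis. However, a hospital that has recovered, and whose chart is still on its way down, is counted as a true discovery. In their discussion, Gandy and Lau name the ideal definition: a signal at time $t$ is false whenever the stream is in control at time $t$. They expect the resulting FDR to depend on the speed of switching, and leave this as an open problem.

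We determine this dependence. Only the rate of recovery needs to be bounded, and the times and sizes of upward changes can be arbitrary. Theorem \ref{thm:single} is the sharp counterpart of their Theorem 1 for the ideal null hypothesis. Theorem \ref{thm:worst} gives the worst-case FDR of their algorithm. Theorem \ref{thm:correct} corrects the algorithm so that the FDR is controlled under the ideal definition, and hence also under both of theirs. Theorem \ref{thm:limit} gives the worst case in closed form for high upper boundaries.

Most later work on multiple streams allows a single change in each stream, so that recovery does not arise; see \cite{chen}, \cite{lee} and \cite{dandapanthula}. \cite{lau} prove a delay optimality property for one stream that switches between two known distributions. We borrow from them the idea of comparing charts started at $0$ and at $h$. \cite{ross} computes the posterior probability that a single process is currently in control. \cite{sun} control the FDR for hidden states in a parametric hidden Markov model. Closest to our aim are \cite{wang}, who control the false discovery proportion for the current state asymptotically, and \cite{du}, who obtain FDR control for switching streams with a penalized generalized likelihood ratio statistic. To our knowledge, no earlier work bounds the FDR for the current state in terms of a recovery rate, or finds its worst case.

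Our contribution is thus a finite-sample guarantee for the ideal definition that needs no model for the out-of-control distributions beyond their direction, together with matching lower bounds.

\section{Non-Restarting CUSUM Charts for Switching Streams}\label{sec:charts}
We use the general chart of \cite{gandy},
\begin{equation}\label{eq:chart}
  S_\nu=\varphi[\min\{\max(S_{\nu-1}+Z_\nu,0),h\}],\quad S_0=0.
\end{equation}
Here $0<h<\infty$, and the rounding function $\varphi$ is non-decreasing with $\varphi(0)=0$ and $\varphi(h)=h$. The chart is non-decreasing in its starting value and in each increment.

The in-control distribution functions $F_1^*,F_2^*,\dots$ are known. The actual distribution functions $F_1,F_2,\dots$ form a random sequence. Given this sequence, the increments are independent with $Z_\nu\sim F_\nu$. Let $I_\nu=1$ if $F_\nu=F_\nu^*$ and $I_\nu=0$ otherwise, with $I_0=1$. For a given $\alpha\in[0,1)$, we call the stream \emph{admissible} if, for all $\nu\geq1$,
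\begin{itemize}
\item[(A1)] $\Prob(I_{\nu+1}=1\mid F_1,\dots,F_\nu)\leq\alpha$ on the event $\{I_\nu=0\}$;
\item[(A2)] $F_\nu(z)\leq F_\nu^*(z)$ for all $z$.
\end{itemize}
Condition (A1) bounds the recovery rate. Condition (A2) says that changes are in the direction the chart is built to detect. The switching need not be Markov, and nothing is assumed about how often the stream leaves control. For the exact results on the FDR we also use the increasing hazard rate condition
\begin{itemize}
\item[(A3)] each $1-F_\nu^*$ is log-concave.
\end{itemize}
This holds for every log-concave density. The simulation model of \cite{gandy} satisfies all three conditions, with $\alpha=0.01$.

Fix a time $t\geq2$. Let $S^*$ be a chart that is always in control, and put $P(c)=\Prob(S_t^*\geq c)$ for $c\in[0,h]$. For $0\leq j<t$, let $u_j(c)$ be the probability that a chart which is at $h$ at time $t-j$, and is in control afterwards, has $S_t\geq c$. Put $u_t=P$. By monotonicity,
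\begin{equation*}
  1=u_0(c)\geq u_1(c)\geq\dots\geq u_t(c)=P(c).
\end{equation*}
If $\varphi$ takes finitely many values, all these functions can be computed exactly by the Markov chain method of \cite{brook}.

\section{False Discovery Rate}
\subsection{Algorithm}
Consider $N$ independent streams, indexed by $i$, with the same in-control distributions and the same chart. Their switching mechanisms may differ. Fix a level $q\in(0,1)$ and a non-increasing function $\Pi:[0,h]\to[0,\infty)$.

\begin{algorithm}[Benjamini--Hochberg procedure with $p$-value function $\Pi$]\label{algo}\
\begin{enumerate}
\item Let $R$ be the largest $r\in\{0,\dots,N\}$ such that at least $r$ of the values $\Pi(S_{i,t})$ are at most $qr/N$.
\item Signal the $R$ streams with $\Pi(S_{i,t})\leq qR/N$.
\end{enumerate}
\end{algorithm}
\cite{gandy} take $\Pi=P$. Throughout, $V$ is the number of signalled streams with $I_{i,t}=1$, and $\FDR=E(V/R)$ with $0/0=0$. Neither their choice of $\Pi$ nor ours signals a chart at $0$. Hence every false discovery in their sense is counted in $V$.

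\subsection{Null Hypothesis: In Control Now}
The conditional form of their theorem cannot be extended to the null hypothesis $\{I_t=1\}$ for any $\alpha>0$. Indeed, a stream that is out of control and at $h$ at time $t-1$ has $\Prob(S_t\geq c\mid I_t=1)=u_1(c)$. We bound a joint probability instead, and allow a fraction $b$ of all exceedances of $c$ to be false.

Let $a_k=1-(1-\alpha)^k$. For $b\leq1$, let $k(b)$ be the least integer $k\geq0$ with $a_k\geq b$, or $\infty$ if there is none. For $0\leq k\leq m<t$ put
\begin{equation}\label{eq:L}
  L^b_{k,m}(c)=(1-\alpha)^{m-k}(a_k-b)u_k(c)+(1-b)\alpha\sum_{j=k+1}^m(1-\alpha)^{m-j}u_j(c),
\end{equation}
and define
\begin{equation}\label{eq:g}
  g_b(c)=\max\Big\{(1-b)P(c),\ \max_{k(b)\leq m<t}L^b_{k(b),m}(c)\Big\}.
\end{equation}
The inner maximum is omitted if $k(b)\geq t$. Every expression in \eqref{eq:g} is a non-negative combination of $u_0,\dots,u_t$, so $g_b$ is non-negative and non-increasing in $c$.

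\begin{thm}\label{thm:single}
For all $b\leq1$ and $c\in[0,h]$,
\begin{equation*}
  \sup\big\{\Prob(S_t\geq c,\ I_t=1)-b\Prob(S_t\geq c)\big\}=g_b(c),
\end{equation*}
where the supremum is over all admissible streams. For $b\leq0$ the supremum is unchanged if \textup{(A2)} is dropped.
\end{thm}
\noindent The proof is in Appendix 1. The case $b=0$ shows exactly when the original $p$-values remain valid, whatever the out-of-control distributions.

\begin{cor}\label{cor}
The inequality $\Prob\{P(S_t)\leq x,\ I_t=1\}\leq x$ holds for all $x\in[0,1]$ and all streams satisfying \textup{(A1)} if and only if
\begin{equation}\label{eq:small}
  \alpha\sum_{j=1}^{t-1}(1-\alpha)^{-j}\{u_j(c)-P(c)\}\leq P(c)\quad(0\leq c\leq h).
\end{equation}
In that case Algorithm \ref{algo} with $\Pi=P$ has $\FDR\leq q$ under \textup{(A1)} alone.
\end{cor}

\subsection{The Worst Case}
Let $M_N$ be the supremum of the FDR of Algorithm \ref{algo} with $\Pi=P$ over all sets of $N$ independent admissible streams, and let $M=\sup_NM_N$. The smallest possible $p$-value is $p=P(h)$, so nothing is ever signalled if $p>q$. Define
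\begin{equation*}
  \Gamma(b)=b+q\sup_c\frac{g_b(c)}{P(c)},\qquad
  \Lambda=\min_{0\leq b\leq1}\Gamma(b),\qquad
  \kappa_k=\sup_c\frac{u_k(c)}{P(c)}.
\end{equation*}

\begin{thm}\label{thm:worst}
Suppose that $0<p<q$.
\begin{enumerate}
\item[(a)] We have $M\leq\Lambda$. Moreover, for $0\leq k<t$,
\begin{align}
  M&\leq1-(1-\alpha)^k(1-q\kappa_{k+1}),\label{eq:upper}\\
  M&\geq1-(1-\alpha)^k(1-q)\kappa_k/(\kappa_k-1)\quad\text{if }\kappa_k>1/q.\label{eq:lower}
\end{align}
\item[(b)] Under \textup{(A3)}, $\Gamma(b)=b+qg_b(h)/p$ and
\begin{equation*}
  \lim_{N\to\infty}M_N=\min_{b\leq1}\Gamma(b)\geq(1-p/q)\Lambda.
\end{equation*}
\item[(c)] Suppose that \textup{(A3)} holds and that $\Gamma(b)\leq\Gamma(0)$ for some $b\in(0,1]$, which is the case if $\alpha u_1(h)\geq p/q$. Then
\begin{equation*}
  M=\lim_{N\to\infty}M_N=\min_{0\leq b\leq1}\{b+qg_b(h)/p\}.
\end{equation*}
\end{enumerate}
\end{thm}
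\noindent The proof is in Appendix 2. Typically $p$ is exponentially small in $h$, so the condition in (c) is mild and the factor $1-p/q$ in (b) is close to one.

Neither (A1) nor (A2) can be omitted. Let every stream be out of control and at $h$ at time $t-1$. If all of them recover at time $t$ and $u_1(h)>p/q$, then the FDR tends to $1$ as $N\to\infty$. If each recovers with probability $\alpha$, and those that do not are sent to $0$, then the FDR tends to $1$ as soon as $\alpha u_1(h)>p/q$.

\subsection{Corrected $p$-Values}
For $b<q$ define
\begin{equation*}
  \Pi_b(c)=q\,g_b(c)/(q-b).
\end{equation*}
These values may exceed one, which does not affect the algorithm.

\begin{thm}\label{thm:correct}\
\begin{enumerate}
\item[(a)] For each $b\in[0,q)$, Algorithm \ref{algo} with $\Pi=\Pi_b$ has $\FDR\leq q$ for every $N$ and all independent admissible streams. For $b=0$, condition \textup{(A2)} is not needed.
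\item[(b)] Assume \textup{(A3)}. Let $\Pi$ be any $p$-value function for which Algorithm \ref{algo} has $\FDR\leq q$ for every $N$ and all independent admissible streams. Then $\Pi(c)\geq\inf_{b<q}\Pi_b(c)$ whenever $0<P(c)<1$. This infimum equals $\inf_{0\leq b<q}\Pi_b(c)$ if $\Pi_b(c)<\Pi_0(c)$ for some $b\in(0,q)$. Otherwise it is at least $\Pi_0(c)/\{1+\Pi_0(c)/q\}$.
\end{enumerate}
\end{thm}
\noindent The proof is in Appendix 2. A user can pick a chart value $c$ of interest and choose $b\in[0,q)$ to minimize $\Pi_b(c)$. If this improves on $b=0$, no valid $p$-value function is smaller at $c$. Otherwise the possible gain is at most a factor $1+\Pi_0(c)/q$, where $\Pi_0(c)/q$ is the fraction of charts at or above $c$ that triggers their signals. For $\alpha=0$ the lower bound in (b) corresponds to the asymptotically optimal rejection curve of \cite{finner}.

\subsection{High Upper Boundaries}
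Now consider the loglikelihood chart. Thus $\varphi(x)=x$ and $F_\nu^*=F^*$, where $F^*$ is non-degenerate and $\int e^z\,dF^*(z)=1$. The chart is designed for the alternative $dF^1(z)=e^z\,dF^*(z)$. We assume that $F^*$ and $F^1$ have finite means, but we do not assume (A3). Put
\begin{equation*}
  \psi(\theta)=\log\int e^{\theta z}\,dF^*(z),\qquad C=-\min_{0\leq\theta\leq1}\psi(\theta),\qquad D=-\int z\,dF^*(z).
\end{equation*}
Here $C$ is the Chernoff information and $D$ is the Kullback--Leibler divergence, and $0<C\leq D$. Define $M^1$ in the same way as $M$, but over the admissible streams whose changes are at least as large as the design alternative, that is, $F_\nu\leq F^1$ whenever $I_\nu=0$.

\begin{thm}\label{thm:limit}
Fix $q$ and $F^*$. If $h\to\infty$, $t/h\to\infty$ and $\alpha h\to\lambda\in[0,\infty)$, then
\begin{equation*}
  M\to1-(1-q)e^{-\lambda/C},\qquad M^1\to1-(1-q)e^{-\lambda/D}.
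\end{equation*}
\end{thm}
\noindent The proof is in Appendix 3. Both limits equal $q$ exactly when $\lambda=0$. An in-control chart needs about $h/D$ steps to drift from $h$ to $0$. It needs about $h/C$ steps before its chance of being at $h$ is comparable to that of a chart that never left control. This longer time governs the worst case because, with many streams, the algorithm can select the rare charts that have stayed high.

\section{Example}
Take $F^*=N(-1/2,1)$, $h=10$, $\alpha=0.01$, $q=0.05$ and $t=100$, as in the simulations of \cite{gandy}, but without rounding. Let $\Phi$ be the standard normal distribution function. By \eqref{eq:basic} in Appendix 3, $p\leq e^{-10}$. Also $u_1(h)=\Phi(-1/2)>0.3$. Hence $\alpha u_1(h)>0.003>p/q$, and Theorem \ref{thm:worst}(c) gives $M$ exactly.

A lower bound can be found by hand. By \eqref{eq:basic}, $\kappa_{18}\geq e^{10}\Phi(-\sqrt{18}/2)/18>20.7$, so \eqref{eq:lower} gives
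\begin{equation*}
  M\geq1-0.99^{18}\times0.95\times20.7/19.7>0.16.
\end{equation*}
Thus a recovery rate of one percent can more than triple the nominal level. This is a worst case over $N$ and over admissible streams, not the FDR in their particular simulation. For this chart $C=1/8$ and $D=1/2$, so the limits in Theorem \ref{thm:limit} are $1-(1-q)e^{-8\lambda}$ and $1-(1-q)e^{-2\lambda}$.

\section{Discussion}
The upper boundary was introduced to make recoveries easier to detect. Theorem \ref{thm:limit} quantifies its role: the cost of using the ideal definition of a false discovery is governed by the product $\alpha h$.

Our results have several limits. Without (A3), Theorem \ref{thm:single} is still exact, but for the FDR at a fixed $h$ we have only the bounds of Theorem \ref{thm:worst}(a). In Theorem \ref{thm:correct} the constant $b$ must be chosen in advance, and we do not claim that the pointwise infimum of the $\Pi_b$ is itself valid. We have not treated procedures that estimate the number of true null hypotheses, dependent streams, or switching that responds to the observed charts. As in \cite{gandy}, control is pointwise in time; \cite{dandapanthula} show that control at all stopping times is incompatible with a finite average run length.

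\appendix
\section*{Appendix 1}
\subsection*{Proof of Theorem \ref{thm:single}}
\emph{Upper bound.} Fix $b$ and $c$, and write $k=k(b)$ and $u_j=u_j(c)$. Let $Y_\nu$ be the probability that $S_t\geq c$ when the increments are independent with distributions $F_1,\dots,F_\nu,F_{\nu+1}^*,\dots,F_t^*$. It is a function of $F_1,\dots,F_\nu$, with $Y_0=P(c)$ and $Y_t=\Prob(S_t\geq c\mid F_1,\dots,F_t)$. Clearly $Y_\nu=Y_{\nu-1}$ if $I_\nu=1$. By monotonicity of the chart, $Y_\nu\leq u_{t-\nu}$, and (A2) gives $Y_\nu\geq Y_{\nu-1}$. We must show that $E\{(I_t-b)Y_t\}\leq g_b(c)$.

Define $w_{-1},\dots,w_{t-1}$ by $w_j=0$ for $j<k$ and
\begin{equation*}
  w_k=(a_k-b)u_k,\qquad w_j=(1-\alpha)w_{j-1}+\alpha\max\{(1-b)u_j,w_{j-1}\}\quad(j>k).
\end{equation*}
This sequence is non-negative and non-decreasing. Suppose that $k<t$. Then $L^b_{k,k}=w_k$ and $L^b_{k,m}=(1-\alpha)L^b_{k,m-1}+\alpha(1-b)u_m$, so $L^b_{k,m}\leq w_m$ by induction. The two sequences agree before the first $m>k$ with $(1-b)u_m<w_{m-1}$. From there on $w$ is constant, because $u_j$ is non-increasing in $j$. Hence $w_{t-1}=\max_mL^b_{k,m}$. Whether or not $k<t$, it follows that
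\begin{equation*}
  g_b(c)=\max\{(1-b)P(c),w_{t-1}\}.
\end{equation*}

For $0\leq\nu\leq t$, write $j=t-\nu$ and put
\begin{equation*}
  X_\nu=\begin{cases}
    \max\{(1-b)Y_\nu,w_{j-1}\},&I_\nu=1,\\
    (a_j-b)Y_\nu,&I_\nu=0,\ j<k,\\
    w_j,&I_\nu=0,\ j\geq k.
  \end{cases}
\end{equation*}
Then $X_0=g_b(c)$. Also $X_t\geq(I_t-b)Y_t$, where in the third case we use that $k=0$ implies $w_0=-b\geq0$. It remains to show that $X$ is a supermartingale for the filtration generated by $(F_\nu)$. Condition on $F_1,\dots,F_{\nu-1}$ and distinguish three cases.

First let $I_{\nu-1}=1$, so that $X_{\nu-1}=\max\{(1-b)Y_{\nu-1},w_j\}$. If $I_\nu=1$, then $X_\nu\leq X_{\nu-1}$ because $w_{j-1}\leq w_j$. If $I_\nu=0$, then $X_\nu\leq w_j\leq X_{\nu-1}$, because $a_j<b$ for $j<k$.

Next let $I_{\nu-1}=0$ and $j<k$. On recovery, $X_\nu=(1-b)Y_{\nu-1}$. Otherwise $X_\nu\leq(a_j-b)Y_{\nu-1}$, by (A2) and $a_j<b$. The first of these two bounds is the larger, so by (A1) the conditional mean of $X_\nu$ is at most
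\begin{equation*}
  \{\alpha(1-b)+(1-\alpha)(a_j-b)\}Y_{\nu-1}=(a_{j+1}-b)Y_{\nu-1}.
\end{equation*}
This equals $X_{\nu-1}$ if $j+1<k$. If $j+1=k$, it is at most $(a_k-b)u_k=X_{\nu-1}$.

Finally let $I_{\nu-1}=0$ and $j\geq k$. On recovery, $X_\nu\leq\max\{(1-b)u_{j+1},w_j\}$, and otherwise $X_\nu=w_j$. By (A1) the conditional mean is at most $w_{j+1}=X_{\nu-1}$.

This proves the upper bound. Condition (A2) was used only in the second case, which does not occur if $b\leq0$.

\emph{Sharpness.} For $0\leq k\leq m<t$ and $\epsilon\in(0,1)$, define a stream of \emph{type $(k,m)$} as follows. It first leaves control at time $t-m$. At each later step it recovers with probability $\alpha$, and it then stays in control. While it is out of control at times $\nu\leq t-k$, its increment is distributed as $\max(Z,h)+1$ with $Z\sim F_\nu^*$, which puts the chart at $h$. While it is out of control at times $\nu>t-k$, it has $F_\nu(z)=(1-\epsilon)F_\nu^*(z)+\epsilon F_\nu^*(z-1)$.

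This stream is admissible. Up to errors of at most $t\epsilon$, uniformly in $c$, the probabilities $\Prob(S_t\geq c,I_t=1)$ and $\Prob(S_t\geq c,I_t=0)$ are
\begin{equation}\label{eq:AB}
  A(c)=\alpha\sum_{j=1}^m(1-\alpha)^{m-j}u_{\max(j,k)}(c),\qquad B(c)=(1-\alpha)^mu_k(c).
\end{equation}
The term $j$ in the sum corresponds to the last out-of-control time being $t-j$. The terms with $j\leq k$ add up to $(1-\alpha)^{m-k}a_ku_k(c)$, so $(1-b)A-bB=L^b_{k,m}$. The \emph{null type}, which is always in control, has $A=P$ and $B=0$. Letting $\epsilon\to0$ shows that every expression in \eqref{eq:g} is approached by admissible streams. \hfill$\square$

\medskip
We record some consequences for later use. The function $b\mapsto g_b(c)$ is the maximum of $(1-b)A(c)-bB(c)$ over finitely many types, so it is convex, piecewise linear and non-increasing. The null type and type $(0,0)$ give the first inequality in
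\begin{equation}\label{eq:gbounds}
  \max\{(1-b)P(c),-b\}\leq g_b(c)\leq1-b,
\end{equation}
and the second follows from Theorem \ref{thm:single}. Finally, a stream whose type is drawn at random is admissible, and its functions $A$ and $B$ are the corresponding averages.

\section*{Appendix 2}
\subsection*{Four lemmas}
In Algorithm \ref{algo}, the signalled set is empty or of the form $\{i:S_{i,t}\geq s\}$. We repeatedly use the following fact:
\begin{equation}\label{eq:fact}
  \text{if more than $N\Pi(c)/q$ charts are at or above $c$, then all of these are signalled.}
\end{equation}
In the first two lemmas, $\xi_i$ is a bounded random variable that depends only on stream $i$. Lemma \ref{lem:loo} is a signed version of the standard leave-one-out argument \citep{by,ferreira}.

\begin{lem}\label{lem:loo}
Suppose that $K\geq0$ and $E\{\xi_i1(S_{i,t}\geq c)\}\leq K\Pi(c)$ for all $i$ and $c$. Then $E[\xi_i1\{\Pi(S_{i,t})\leq x\}]\leq Kx$ for all $x\geq0$, and
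\begin{equation*}
  E\Big(R^{-1}\sum_{i\ \mathrm{signalled}}\xi_i\Big)\leq Kq.
\end{equation*}
In particular, if $\xi_i=I_{i,t}-b$ with $b\geq0$, then $\FDR\leq b+Kq$.
\end{lem}
\emph{Proof.} The set $\{s:\Pi(s)\leq x\}$ is empty or an increasing union of intervals $[c,h]$ with $\Pi(c)\leq x$. This gives the first claim. Let $R_i\geq1$ be the number of signals when the $p$-value of stream $i$ is replaced by $0$. It is independent of stream $i$. Stream $i$ is signalled if and only if $\Pi(S_{i,t})\leq qR_i/N$, and then $R=R_i$. So the expectation equals
\begin{equation*}
  \sum_{i=1}^N\sum_{r=1}^N\frac{\Prob(R_i=r)}{r}E[\xi_i1\{\Pi(S_{i,t})\leq qr/N\}]\leq Kq.
\end{equation*}
For $\xi_i=I_{i,t}-b$ it is $\FDR-b\Prob(R>0)$. \hfill$\square$

\begin{lem}\label{lem:lln}
Let $\Delta_N=\sup_s|N^{-1}\sum_i[\xi_i1(S_{i,t}\geq s)-E\{\xi_i1(S_{i,t}\geq s)\}]|$. If $|\xi_i|\leq\bar\xi$ for all $i$, then $E(\Delta_N)\leq4\bar\xi N^{-1/2}$.
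\end{lem}
\emph{Proof.} By symmetrization, $NE(\Delta_N)\leq2E\sup_s|\sum_i\sigma_i\xi_i1(S_{i,t}\geq s)|$, where the $\sigma_i$ are independent random signs. Condition on the streams and sort them by decreasing chart value. The sums are then values of a martingale whose final variance is at most $N\bar\xi^2$. Doob's $L^2$ inequality gives the result. \hfill$\square$

\begin{lem}\label{lem:hr}
Under \textup{(A3)}, $u_j(s)u_k(c)\geq u_j(c)u_k(s)$ for $0\leq k\leq j\leq t$ and $0\leq s\leq c\leq h$.
\end{lem}
\emph{Proof.} Write $X\leq_{hr}Y$ if $\Prob(X\geq s)\Prob(Y\geq c)\geq\Prob(X\geq c)\Prob(Y\geq s)$ for all $s\leq c$. This hazard rate order is preserved by applying a non-decreasing function to both sides, and by adding to both sides an independent variable with a log-concave survival function \citep[Theorem 1.B.2 and Lemma 1.B.3]{shaked}. So it is preserved by an in-control step of \eqref{eq:chart}. Let $k<j$. At time $t-k$, the chart defining $u_j$ lies in $[0,h]$, and is therefore smaller in this order than the constant $h$. Now apply the remaining $k$ steps. \hfill$\square$

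\begin{lem}\label{lem:lower}
Assume \textup{(A3)}. Suppose that $P(c)>0$ and $\max\{P(c),\Pi(c)/q\}<y<1$. Then $f(b)=b+g_b(c)/y$ attains a minimum $\beta$ over $b\leq1$. The supremum of the FDR of Algorithm \ref{algo} over $N$ independent admissible streams has lower limit at least $\beta$ as $N\to\infty$.
\end{lem}
\emph{Proof.} We construct a stream for which the false fraction of exceedances is $\beta$ at $c$, and at least $\beta$ at every lower threshold.

By \eqref{eq:gbounds}, $f(b)\to\infty$ as $b\to-\infty$. For $b>a_{t-1}$ the slope of $f$ is $1-P(c)/y>0$. So the minimum is attained at some $b^*<1$. Let $k'$ be the least $k$ with $a_k>b^*$, or $\infty$ if there is none. Then $k(b)\leq k'$ for $b$ near $b^*$.

By \eqref{eq:g}, on a short interval on each side of $b^*$ we have $g_b(c)=(1-b)A(c)-bB(c)$ for a single type. This is the null type, or a type $(k,m)$ with $k(b^*)\leq k\leq k'$. The slope of $f$ on the interval is $1-\{A(c)+B(c)\}/y$. Hence $A(c)+B(c)\geq y$ for the type on the left, and $A(c)+B(c)\leq y$ for the type on the right. Mix these two types so that $A(c)+B(c)=y$. For the mixture put $L=(1-b^*)A-b^*B$. Then $L(c)=g_{b^*}(c)$, so
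\begin{equation}\label{eq:atc}
  A(c)=\beta y,\qquad B(c)=(1-\beta)y.
\end{equation}
In particular $0\leq\beta\leq1$.

By \eqref{eq:AB}, $B$ is a non-negative combination of functions $u_k$ with $k\leq k'$. By \eqref{eq:L}, $L$ is a non-negative combination of $P=u_t$ and of functions $u_j$ with $a_j>b^*$, that is, with $j\geq k'$. For $s\leq c$, Lemma \ref{lem:hr} therefore gives
\begin{equation*}
  0\leq L(s)B(c)-L(c)B(s)=(1-b^*)\{A(s)B(c)-A(c)B(s)\}.
\end{equation*}
With \eqref{eq:atc}, this shows that $(1-\beta)A(s)-\beta B(s)\geq0$ for all $s\leq c$.

Take $N$ independent copies of this stream, with $\epsilon$ so small that $y-3t\epsilon>\Pi(c)/q$. With probability tending to one, at least $N(y-3t\epsilon)$ charts are at or above $c$. By \eqref{eq:fact}, the signalled set is then $\{i:S_{i,t}\geq s\}$ for some $s\leq c$. With $\xi_i=I_{i,t}-\beta$ in Lemma \ref{lem:lln}, we obtain
\begin{equation*}
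  V/R\geq\beta-(t\epsilon+\Delta_N)/(y-3t\epsilon).
\end{equation*}
Let $N\to\infty$ and then $\epsilon\to0$. \hfill$\square$

\subsection*{Proof of Corollary \ref{cor}}
By \eqref{eq:L},
\begin{equation*}
  L^0_{0,m}-P=(1-\alpha)^m\Big\{\alpha\sum_{j=1}^m(1-\alpha)^{-j}(u_j-P)-P\Big\}.
\end{equation*}
As $u_j\geq P$, condition \eqref{eq:small} is equivalent to $g_0=P$. If it holds, Theorem \ref{thm:single} and Lemma \ref{lem:loo} give both the inequality and the FDR bound. If $g_0(c)>P(c)$, Theorem \ref{thm:single} gives a stream that violates the inequality at $x=P(c)$. \hfill$\square$

\subsection*{Proof of Theorem \ref{thm:worst}}
(a) Theorem \ref{thm:single} and Lemma \ref{lem:loo} give $M\leq\Gamma(b)$ for every $b\in[0,1]$. For $b=a_k$, equations \eqref{eq:L} and \eqref{eq:g} give $g_b\leq(1-b)u_{k+1}$, which proves \eqref{eq:upper}.

For \eqref{eq:lower}, choose $\eta$ with $(1/q-1)/(\kappa_k-1)<\eta<1$. Let each stream be of type $(k,k)$ with probability $\eta$, and of the null type otherwise. Then $A+B=(1-\eta)P+\eta u_k$, which exceeds $P/q$ at some $c$. For small $\epsilon$, \eqref{eq:fact} gives $\Prob(R>0)\to1$. Lemma \ref{lem:loo} with $\xi_i=1-I_{i,t}$ gives
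\begin{equation*}
  \Prob(R>0)-\FDR\leq q\{\eta(1-\alpha)^k\kappa_k+t\epsilon/p\}.
\end{equation*}
Let $N\to\infty$, then $\epsilon\to0$, and then let $\eta$ decrease to its lower limit.

(b) Lemma \ref{lem:hr} gives $u_k(s)/P(s)\leq u_k(h)/p$ for all $k$ and $s$. The coefficients in \eqref{eq:g} are non-negative, so $g_b(s)\leq KP(s)$ with $K=g_b(h)/p$. This proves the formula for $\Gamma$.

Fix $b\leq1$ and take $\xi_i=I_{i,t}-b$. If $R>0$, let $s$ be the smallest signalled chart value. Then $p\leq P(s)\leq qR/N$, and
\begin{equation*}
  V-bR\leq N\{g_b(s)+\Delta_N\}\leq KqR+N\Delta_N.
\end{equation*}
Hence $V/R\leq\Gamma(b)+q\Delta_N/p$. This also holds if $R=0$, since $\Gamma(b)\geq0$ by \eqref{eq:gbounds}. Lemma \ref{lem:lln} now gives $\limsup M_N\leq\Gamma(b)$.

Conversely, Lemma \ref{lem:lower} with $c=h$ gives $\liminf M_N\geq\min_{b\leq1}\{b+g_b(h)/y\}$ for $p/q<y<1$. As $y\downarrow p/q$, the minimizers stay bounded by \eqref{eq:gbounds}, so the minimum tends to $\min_{b\leq1}\Gamma(b)$.

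For $b\leq0$ we have $g_b\geq g_0$ and $g_b\geq-b$. Hence $g_b\geq(1-p/q)g_0-bp/q$, and so $\Gamma(b)\geq(1-p/q)\Gamma(0)$. This proves the last inequality in (b).

(c) Since $\Gamma$ is convex, the hypothesis implies $\Gamma(b)\geq\Gamma(0)$ for all $b<0$. So $\lim M_N=\Lambda\geq M$, and equality follows. If $\alpha u_1(h)\geq p/q$, then $\Gamma(0)\geq qL^0_{0,1}(h)/p\geq1=\Gamma(1)$. \hfill$\square$

\subsection*{Proof of Theorem \ref{thm:correct}}
(a) Apply Theorem \ref{thm:single} and Lemma \ref{lem:loo} with $K=(q-b)/q$.

(b) Let $y_0=\inf_{b<q}g_b(c)/(q-b)$. By \eqref{eq:gbounds}, this continuous ratio exceeds $P(c)$ everywhere, tends to $1$ as $b\to-\infty$, and tends to $\infty$ as $b\uparrow q$. So $P(c)<y_0\leq1$.

Suppose that $\Pi(c)<qy_0$, and choose $y$ with $\max\{P(c),\Pi(c)/q\}<y<y_0$. Then $b+g_b(c)/y>q$ for $b<q$. The same holds for $q\leq b\leq1$, as $g_b(c)\geq0$ and $g_q(c)>0$. So $\beta>q$ in Lemma \ref{lem:lower}, which contradicts the assumption on $\Pi$.

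By convexity of $g_b(c)$, the sublevel sets of $b\mapsto\Pi_b(c)$ are intervals. So if a positive $b$ improves on $b=0$, no negative $b$ does. Finally, for $b\leq0$, the inequalities $g_b\geq g_0$ and $g_b\geq-b$ give $q-b\leq(q/g_0+1)g_b$. As $\Pi_0=g_0$, this says that $\Pi_b\geq\Pi_0/(1+\Pi_0/q)$. \hfill$\square$

\section*{Appendix 3}
\subsection*{Proof of Theorem \ref{thm:limit}}
\emph{Preliminaries.} Write $\Prob_0$ and $\Prob_1$ when the increments are independent with distribution $F^*$ and $F^1$ respectively. Let $W_n=Z_t+\dots+Z_{t-n+1}$, with $W_0=0$, and let $\mathcal E_n=\{W_l\geq0\text{ for all }l\leq n\}$. The mean $\mu_1$ of $F^1$ is positive. So there is a $\gamma>0$, depending only on $F^1$, with $\Prob_1(\mathcal E_n)\geq\gamma$ for all $n$. Induction on \eqref{eq:chart} gives
\begin{align}
  S_t&\geq\min\Big(S_{t-n}+W_n,\ h+\min_{0\leq l<n}W_l\Big),\label{eq:path1}\\
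  S_t&\leq S_{t-n}+W_n\quad\text{if }S_\nu>0\text{ for }t-n<\nu\leq t.\label{eq:path2}
\end{align}
We claim that
\begin{equation}\label{eq:basic}
  P(c)\leq e^{-c},\qquad u_k(h)\geq\Prob_0(\mathcal E_k)\geq k^{-1}\Prob_0(W_k\geq0)\quad(1\leq k<t).
\end{equation}
The first inequality holds because $S_t\leq\max_nW_n$ and $e^{W_n}$ is a martingale under $\Prob_0$. The second follows from \eqref{eq:path1}. The third holds because a sequence with a non-negative sum has a cyclic shift whose partial sums are all non-negative \citep{spitzer}.

Fix $\delta\in(0,1)$. For $c\in[0,h]$ take $n=\lceil(c+\delta h/2)/\mu_1\rceil$, which is less than $t$ for large $h$. By the law of large numbers, $\Prob_1(c\leq W_n\leq c+\delta h)\to1$ uniformly in $c$. The likelihood ratio of $\Prob_0$ to $\Prob_1$ for these $n$ increments is $e^{-W_n}$. So for large $h$, \eqref{eq:path1} gives
\begin{equation}\label{eq:Plower}
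  P(c)\geq\Prob_0(\mathcal E_n,\ c\leq W_n\leq c+\delta h)\geq(\gamma/2)e^{-c-\delta h}\quad(0\leq c\leq h).
\end{equation}
In particular $0<p<q$ for large $h$.

\emph{The limit of $M$.} Drive the charts defining $u_k$ and $P$ by the same increments. If the first visits $0$ after time $t-k$, they coincide at time $t$. By \eqref{eq:path2} and Markov's inequality at the minimizer $\theta\in[0,1]$ of $\psi$,
\begin{equation*}
  u_k(c)-P(c)\leq\Prob_0(W_k\geq c-h)\leq e^{h-c-Ck}.
\end{equation*}
With \eqref{eq:Plower}, this gives $1\leq\kappa_{k+1}\leq\kappa_k\leq1+(2/\gamma)e^{(1+\delta)h-Ck}$. For $k=\lceil(1+2\delta)h/C\rceil$ the right side tends to $1$. So \eqref{eq:upper} gives $\limsup M\leq1-(1-q)e^{-(1+2\delta)\lambda/C}$.

Now take $k=\lfloor(1-\delta)h/C\rfloor$. By the theorem of \cite{chernoff}, $k^{-1}\log\Prob_0(W_k\geq0)\to-C$. So \eqref{eq:basic} gives $\kappa_k\geq u_k(h)/p\to\infty$, and \eqref{eq:lower} gives $\liminf M\geq1-(1-q)e^{-(1-\delta)\lambda/C}$. Let $\delta\to0$.

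\emph{Upper bound for $M^1$.} Fix $c$. Let $v_j^0(x)$ and $v_j^1(x)$ be the probabilities, under $\Prob_0$ and $\Prob_1$, that a chart at $x$ at time $t-j$ has $S_t\geq c$. Since $F^1\leq F^*$, we have $v_j^0\leq v_j^1$. Increasing events of independent variables are positively correlated \citep{harris}, so \eqref{eq:path1} gives $v_j^1(x)\geq\gamma\Prob_1(W_j\geq c-x)$. The ratio
\begin{equation*}
  \Prob_0(W_j\geq z)/\Prob_1(W_j\geq z)=E_1(e^{-W_j}\mid W_j\geq z)
\end{equation*}
is non-increasing in $z$ where it is defined. Also $c-x\geq-h$ and $\Prob_1(W_j\geq-h)\geq\gamma$. Therefore
\begin{equation}\label{eq:rho}
  \ell_j(x):=\min\{v_j^0(x),\Prob_0(W_j\geq c-x)\}\leq\rho_jv_j^1(x),\qquad
  \rho_j=\min\{1,\gamma^{-2}\Prob_0(W_j\geq-h)\}.
\end{equation}

Represent a stream as $Z_\nu=F_\nu^{-1}(U_\nu)$, where the $U_\nu$ are independent uniform variables, independent of $(F_\nu)$. Drive $S^*$ by $(F^*)^{-1}(U_\nu)$. If $I_t=1$ and $S_t\geq c>S_t^*$, there is a last out-of-control time $t-j$, with $1\leq j<t$. The chart has not visited $0$ after that time, since otherwise $S_t\leq S_t^*$. By (A1) and \eqref{eq:path2},
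\begin{equation*}
  \Prob(S_t\geq c,I_t=1)\leq P(c)+\alpha\sum_{j=1}^{t-1}E\{(1-I_{t-j})\ell_j(S_{t-j})\}.
\end{equation*}
A stream that is out of control at time $t-j$ stays so up to time $t$ with conditional probability at least $(1-\alpha)^j$, and meanwhile $Z_\nu\geq(F^1)^{-1}(U_\nu)$. So for each $j$,
\begin{equation*}
  \Prob(S_t\geq c,I_t=0)\geq(1-\alpha)^jE\{(1-I_{t-j})v_j^1(S_{t-j})\}.
\end{equation*}
Together with \eqref{eq:rho}, these inequalities give
\begin{equation*}
  \Prob(S_t\geq c,I_t=1)\leq P(c)+\rho\Prob(S_t\geq c,I_t=0),\qquad\rho=\alpha\sum_{j=1}^{t-1}(1-\alpha)^{-j}\rho_j.
\end{equation*}
Lemma \ref{lem:loo}, with $b=\rho/(1+\rho)$ and $K=1-b$, yields $M^1\leq1-(1-q)/(1+\rho)$.

Since $\psi(\theta)/\theta\to-D$ as $\theta\downarrow0$, we can fix $\theta\in(0,1)$ with $\psi(\theta)\leq-\theta D/(1+\delta)$. Let $J=\lceil(1+\delta)h/D\rceil$. For $j>J$, Markov's inequality gives $\rho_j\leq\gamma^{-2}e^{(j-J)\psi(\theta)}$. Using $\rho_j\leq1$ for $j\leq J$, we get $1+\rho\leq(1-\alpha)^{-J}\{1+O(\alpha)\}$. Hence $\limsup M^1\leq1-(1-q)e^{-(1+\delta)\lambda/D}$.

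\emph{Lower bound for $M^1$.} Let $m=\lfloor(1-\delta)h/D\rfloor$ and $c=\delta h/2$. Then $u_m(c)\to1$ by \eqref{eq:path1} and the law of large numbers, and $0<P(c)\to0$. Put
\begin{equation*}
  \eta=(1+\delta)(1/q-1)P(c)/\{u_m(c)-P(c)\},
\end{equation*}
which lies in $(0,1)$ for large $h$. Let each stream be of type $(0,m)$ with probability $\eta$, and of the null type otherwise. In defining its out-of-control increments, take $Z\sim F^1$, so that the stream is allowed in $M^1$.

A chart is at or above $c$ with probability at least $(1-\eta)P(c)+\eta u_m(c)>P(c)/q$. By \eqref{eq:fact}, $R\geq NP(c)/q$ with probability tending to one as $N\to\infty$. The fraction of streams that are out of control at time $t$ tends to $\eta(1-\alpha)^m$. Therefore
\begin{equation*}
  1-M^1\leq q\eta(1-\alpha)^m/P(c)\to(1+\delta)(1-q)e^{-(1-\delta)\lambda/D}.
\end{equation*}
Letting $\delta\to0$ in both bounds completes the proof. \hfill$\square$

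\end{document}
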